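\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{length}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tQ}{\widetilde{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Higher Algebraic $K$-Groups of Brauer Graph Algebras}
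\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all higher algebraic $K$-groups of every Brauer graph algebra over a perfect field of positive characteristic, relative to those of the field. If the graph is not a Brauer tree, they are the direct sum of the homology of the graph with coefficients in big Witt vectors and one explicit group for each Green walk. For a Brauer tree they are quotients of big Witt vectors. We deduce that, over a finite field of characteristic two, the $K$-groups determine all of the data that classify Brauer graph algebras up to derived equivalence.
\end{abstract}
\maketitle

\section{Introduction}
The algebraic $K$-groups are among the basic derived invariants of a finite dimensional algebra, but beyond the first few degrees they are rarely known. Let $A$ be given by a quiver with $e$ vertices and relations over a perfect field $k$ of characteristic $p>0$, and let $J$ be its radical. Then $K_0(A)=\ZZ^e$ and
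\[
K_n(A)\cong K_n(k)^e\oplus K_n(A,J)\qquad(n\geq1),
\]
so the problem is to find the relative groups $K_n(A,J)$.

Hesselholt and Madsen solved this problem for $k[x]/(x^N)$ in \cite{HMpoly}. Further calculations cover truncated free algebras (\cite{Ang}) and truncated polynomial algebras in several variables with exponents prime to $p$ (\cite{AGHL}). More recently, Vogeli has treated group algebras with Sylow subgroups of order $p$ (\cite{Vog}), and Moselle has treated elementary abelian $p$-groups and groups related to $\mathrm{SL}_2(\FF_{p^r})$ (\cite{Mos}).

In this paper we solve the problem for all Brauer graph algebras. Over an algebraically closed field these are the symmetric special biserial algebras, and they occur as blocks of finite groups, Hecke algebras and infinitesimal group schemes (see \cite{OZ}, \cite{Sch}). Their modules and their derived equivalence classes are well understood. To our knowledge, however, their $K$-groups were known in all degrees only for the few cases covered by the papers above. The representation-infinite ones among these are $k[x,y]/(x^2,y^2)$ and blocks with Klein four defect groups. We place no restriction on the graph, the multiplicities or the prime.

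Let $\Gamma$ be a Brauer graph with vertex set $\Gamma_0$, edge set $\Gamma_1$ and multiplicities $m_v$. Write $W$ for the ring of $p$-typical Witt vectors of $k$, and $\WW_N$ for its big Witt vectors of length $N$, with Verschiebung maps $V_m$ and Teichm\"uller element $[-1]$. Orient the edges of $\Gamma$ arbitrarily. For $i\geq 1$ define
\[
\partial_i\colon\bigoplus_{\Gamma_1}\WW_i\longrightarrow\bigoplus_{v\in\Gamma_0}\WW_{im_v}
\]
on the summand of an edge from $v$ to $v'$ by $x\mapsto V_{m_v}(x)+V_{m_{v'}}([-1]x)$, where the two terms lie in the summands of $v$ and $v'$ respectively.

The remaining part of the answer comes from the Green walks of $\Gamma$. For $n,\ell\geq1$ put
\[
F_n(\ell)=F'_n(\ell)\oplus\bigoplus_{\substack{r,j\geq1\\ (n+1)/p\,<\,r\ell+2j\,\leq\, n+1}}W/\theta_\ell(r,j)W,
\]
where, with $N=\lfloor n/\ell\rfloor$,
\begin{align*}
F'_n(\ell)&=\begin{cases}\WW_N& \text{if $\ell$ and $n$ are even,}\\ \WW_N/V_2\WW_{\lfloor N/2\rfloor}&\text{if $\ell$ and $n$ are odd,}\\ 0&\text{otherwise,}\end{cases}\\
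\theta_\ell(r,j)&=\begin{cases}p\gcd(r,j)&\text{if $\ell$ is even, or $r$ is even and $j$ is odd,}\\ 2&\text{otherwise.}\end{cases}
\end{align*}
Note that $W/2W$ is $k$ if $p=2$ and is zero if $p$ is odd. Our main result is the following.

\begin{thm}\label{Main}
Let $k$ be a perfect field of characteristic $p>0$ and let $A$ be the $k$-algebra of a Brauer graph $\Gamma$ that is not a Brauer tree. Let $\ell_1,\ldots,\ell_t$ be the lengths of the Green walks of $\Gamma$. Then for all $i\geq1$ there are isomorphisms of abelian groups
\begin{enumerate}[label=(\alph*)]
\item $K_{2i-1}(A,J)\cong\coker\partial_i\oplus F_{2i-1}(\ell_1)\oplus\cdots\oplus F_{2i-1}(\ell_t)$; and
\item $K_{2i}(A,J)\cong\ker\partial_i\oplus F_{2i}(\ell_1)\oplus\cdots\oplus F_{2i}(\ell_t)$.
\end{enumerate}
\end{thm}

The kernel and cokernel of $\partial_i$ are written out in Lemma~\ref{Explicit}. Brauer trees behave differently, and for them we obtain the following formula, whose case $e=1$ is the theorem of Hesselholt and Madsen.

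\begin{thm}\label{Tree}
Let $A$ be the $k$-algebra of a Brauer tree with $e$ edges and exceptional multiplicity $m\geq 1$, and put $N=em+1$. Then for all $i\geq1$,
\[
K_{2i-1}(A,J)\cong\WW_{\lfloor iN/e\rfloor}/V_N\WW_{\lfloor i/e\rfloor}\qquad\text{and}\qquad K_{2i}(A,J)=0.
\]
\end{thm}

We then ask how much of the graph can be recovered from these groups. In characteristic two they retain the complete set of derived invariants found in \cite{OZ}.

\begin{thm}\label{Complete}
Let $k$ be a finite field of characteristic two and let $A$ and $A'$ be the $k$-algebras of Brauer graphs $\Gamma$ and $\Gamma'$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $K_n(A)\cong K_n(A')$ for all $n\geq0$.
\item The two graphs have the same number of edges, the same multiset of multiplicities and the same multiset of lengths of Green walks, and both or neither are bipartite.
\end{enumerate}
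If both graphs have at least two edges, then these conditions hold if and only if $A\otimes_k\bar k$ and $A'\otimes_k\bar k$ are derived equivalent.
\end{thm}

The proofs use topological cyclic homology, and the main task is to understand the circle action on the cyclic bar construction of $A$. In Section~\ref{Cover} we construct a Galois covering whose group $G$ acts on a tree, and we compute its Hochschild homology twisted by each element of $G$. This homology is always concentrated in a single degree. In Section~\ref{Kgroups} we show that it therefore determines the circle action, and we prove the three theorems.

Several ingredients are adapted from earlier work. The decomposition over centralisers is due to Burghelea for group rings (\cite{Bur}; see \cite{Nis} for crossed products). Coverings of Brauer graph algebras are studied in \cite{GSS}, and their description as quotients of orders in \cite{Gne}. Lemma~\ref{Order} is an equivariant form of the known calculation for quadratic monomial relations (\cite{Hes}, \cite{Sko}), and Lemmas~\ref{Orbits} and~\ref{Chain} follow the method of Speirs \cite{Spe}.

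\section{Preliminaries}\label{Prelim}
Throughout, $k$ is a perfect field of characteristic $p>0$. Paths and morphisms are composed from left to right. We write $\TT$ for the circle group, $C_s\subset\TT$ for its subgroup of order $s$, and $W/s$ for $W/sW$.

\subsection{Brauer graph algebras and Green walks}
A \emph{Brauer graph} $\Gamma$ is a finite connected graph with at least one edge, together with a cyclic order on the half-edges at each vertex $v$ and an integer $m_v\geq1$ for each $v$. Loops and multiple edges are allowed. It is a \emph{Brauer tree} if it is a tree and at most one $m_v$ exceeds $1$. For a half-edge $h$, let $\iota h$ be the other half of its edge and let $\rho h$ be its successor in the cyclic order.

The quiver $Q$ has vertex set $\Gamma_1$ and, for each half-edge $h$, an arrow $\alpha_h$ from the edge of $h$ to the edge of $\rho h$. Put $d_v=m_v\val(v)$. If $h$ lies at $v$, let $\gamma_h=\alpha_h\alpha_{\rho h}\cdots$ be the cycle of length $d_v$. The \emph{Brauer graph algebra} $A$ is the quotient of $kQ$ by the relations
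\begin{equation}\label{Rel}
\alpha_h\alpha_{\iota\rho h}=0\qquad\text{and}\qquad\gamma_h=\gamma_{\iota h}.
\end{equation}
This is the presentation used in \cite{OZ}, in which a vertex with $d_v=1$ contributes a redundant loop. The radical $J$ is generated by the arrows.

A \emph{Green walk} (\cite{Gre}, \cite{Rog}) is an orbit of $\iota\rho$ on the half-edges, and its \emph{length} is the size of the orbit. We read a half-edge at $v$ as its edge traversed towards $v$, so that a Green walk is a walk in the graph and each oriented edge lies on exactly one Green walk. In \cite{OZ}, Green walks and their lengths are called faces and perimeters. In a bipartite graph all of these lengths are even.

\subsection{Witt vectors}
For $N\geq0$ let $S(N)$ be the set of integers $s$ with $N/p<s\leq N$. Note that $j\in S(\lfloor N/m\rfloor)$ if and only if $jm\in S(N)$. The $p$-typical decomposition (see \cite[Section 2]{Spe}) can be written as
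\begin{equation}\label{Witt}
\WW_N\cong\bigoplus_{s\in S(N)}W/ps.
\end{equation}
The element $[-1]$ acts on the summand $s$ as $(-1)^s$. For $p=2$ this holds because $[-1]=1$, and $W/2s=k$ for odd $s$.

Let $m=m'p^a$ with $p\nmid m'$. Then $V_m\colon\WW_{\lfloor N/m\rfloor}\to\WW_N$ sends the summand $j$ to the summand $jm$ by $m'V^a=mF^{-a}$, where $F$ is the Frobenius automorphism of $W$. After twisting the identification of the target by $F^a$, we may therefore regard $V_m$ as the sum of the injections $W/pj\to W/pjm$ given by multiplication by $m$. In particular,
\begin{equation}\label{WittQuot}
\WW_N/V_m\WW_{\lfloor N/m\rfloor}\cong\bigoplus_{s\in S(N),\ m\nmid s}W/ps\ \oplus\bigoplus_{s\in S(N),\ m\mid s}W/m .
\end{equation}

\subsection{Topological cyclic homology}
We use the following standard results.
\begin{enumerate}[label=(T\arabic*)]
\item For a nilpotent ideal $J$, the trace $K_n(A,J)\to\TC_n(A,J)$ is an isomorphism (\cite[Theorem 7.0.0.2]{DGM}). For an $\FF_p$-algebra, $\TC$ is the fibre of
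\[
\can-\varphi\colon\THH^{h\TT}\to\THH^{t\TT}\simeq(\THH^{tC_p})^{h\TT},
\]
and the fibre of $\can$ is $\Sigma\THH_{h\TT}$ (\cite[Sections I.4 and II.4]{NS}).
\item We have $\THH_*(k)=k[u]$ and $\TC^-_*(k)=W[u,t]/(ut-p)$, with $|u|=2$ and $|t|=-2$. The fibre of $\varphi\colon\THH(k)\to\THH(k)^{tC_p}$ has homotopy only in degrees at most $-3$ (\cite[Section 6.1]{BMS}). Also $\TC_n(k)=0$ for $n>0$ (\cite{HMfinite}).
\item There is a $\TT$-equivariant map of commutative ring spectra $\ZZ\to\THH(k)$, where $\ZZ$ has the trivial action (\cite[Section IV.4]{NS}).
\item Let $\Pi$ be a finite category enriched in pointed sets, $k[\Pi]$ its contracted algebra and $X$ its cyclic bar construction. Then $\THH(k[\Pi])\simeq\THH(k)\otimes X$. The Frobenius is induced by that of $\THH(k)$ and by the homeomorphism $\Delta\colon X\to X^{C_p}$ that repeats a simplex $p$ times. For monoids see \cite[Section 7]{HMfinite} and \cite[Section 4]{Spe}. The proof is the same with several objects, and a category and its algebra have the same $\THH$ by Morita invariance (\cite{BM}).
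\end{enumerate}

Let $D(\ZZ)^{B\TT}$ be the $\infty$-category of complexes of abelian groups with $\TT$-action. For an object $M$ of it, (T3) allows us to define
\[
\TC^-[M]=(\THH(k)\otimes_\ZZ M)^{h\TT}\qquad\text{and}\qquad\TP[M]=(\THH(k)\otimes_\ZZ M)^{t\TT}.
\]
For a pointed $\TT$-space $Y$ we apply this notation to the reduced chains $\ZZ\otimes Y$. Let $O(s)$ be the chains on $\TT/C_s$, and let $O(s)/2$ be the cone of multiplication by $2$. For even $s$, let $O^-(s)$ be the fibre of the projection $O(s/2)\to O(s)$. Thus $O(s)$ and $O^-(s)$ are induced from the trivial and the sign representation of $C_s$.

\begin{lem}\label{Orbits}
Let $a\geq1$.
\begin{enumerate}[label=(\alph*)]
\item $\TC^-_a[O(s)]=W/ps$ for odd $a$, and all groups in even degrees vanish. The projection $O(s)\to O(sm)$ induces multiplication by $m$.
\item $\TC^-_a[O^-(s)]$ is $W/2$ for even $a$ and zero for odd $a$.
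\item $\TC^-_a[O(s)/2]\cong W/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The orbit $\TT/C_s$ is the unit circle in the representation $\mathbb C(s)$ of weight $s$. Since $B\TT$ is simply connected, $\ZZ\otimes S^{\mathbb C(s)}$ is $\Sigma^2\ZZ$ with trivial action. So $O(s)$ is the fibre of the Euler class $\ZZ\to\Sigma^2\ZZ$, which is $s$ times the Euler class of $\mathbb C(1)$. The latter maps to a generator of $\TC^-_{-2}(k)$, because its cofibre on $\TC^-(k)$ is the connective spectrum $\THH(k)$. Hence, up to a unit, the Euler class acts on $\TC^-_*(k)$ as $st$. By (T2) this is injective, and its cokernel in each even degree $a-1\geq0$ is $W/ps$. The projection is induced by the identity of $S^0$ and the $m$-th power map $S^{\mathbb C(s)}\to S^{\mathbb C(sm)}$, which has degree $m$. This proves (a). Parts (b) and (c) follow from the long exact sequences.
\end{proof}

The next lemma lets us avoid any explicit calculation of the Frobenius.

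\begin{lem}\label{Chain}
Let $Y_0,Y_1,\ldots$ be finite pointed $\TT$-complexes such that $Y_0^{C_p}$ is acyclic. Let $\Delta\colon Y_e\to Y_{e+1}^{C_p}$ be homology isomorphisms, equivariant with respect to $\TT\cong\TT/C_p$. Suppose that $\widetilde H_*(Y_e;\FF_p)$ lies in degrees $d_e$, $d_e+1$ and $d_e+2$, where $d_0\leq d_1\leq\cdots$ tends to infinity. Then the $n$-th homotopy group of the fibre of
\[
\can-\varphi\colon\prod_e\TC^-[Y_e]\longrightarrow\prod_e\TP[Y_e]
\]
is $\TC^-_n[Y_c]$, where $c$ is the largest index with $d_c<n$. It is zero if there is no such index.
\end{lem}
\begin{proof}
The Tate construction kills finite free $C_p$-complexes, so
\[
(\THH(k)\otimes Y_e)^{tC_p}\simeq\THH(k)^{tC_p}\otimes Y_e^{C_p}.
\]
Hence $\TP[Y_0]=0$. By (T2), it also follows that the fibre of $\varphi\colon\TC^-[Y_e]\to\TP[Y_{e+1}]$ has homotopy only in degrees at most $d_e-1$. So this map is bijective on $\pi_n$ when $n>d_e$. The fibre of $\can\colon\TC^-[Y_e]\to\TP[Y_e]$ has homotopy only in degrees at least $d_e+1$, so $\can$ is bijective on $\pi_n$ when $n\leq d_e$.

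Consider the equations $\can(x_e)-\varphi(x_{e-1})=y_e$ in degree $n$, for $e\geq1$. Given all $y_e$ and $x_c$, those with $e\leq c$ determine $x_{c-1},\ldots,x_0$ uniquely, and those with $e>c$ determine $x_{c+1},x_{c+2},\ldots$ uniquely. So $\can-\varphi$ is surjective on $\pi_n$ with kernel $\TC_n^-[Y_c]$. If there is no index $c$, then $\TC^-_n[Y_0]=0$ and the same argument gives a bijection. Since surjectivity holds in every degree, the lemma follows.
\end{proof}

\section{A Covering and Its Hochschild Homology}\label{Cover}
In this section $\Gamma$ is a Brauer graph that is not a Brauer tree.

\subsection{The covering quiver}
Let $\cT$ be the tree with cyclic orders that covers $\Gamma$ with branching $m_v$ over each vertex $v$. Thus a vertex over $v$ has valency $d_v$, and the projection commutes with $\iota$ and $\rho$. One constructs $\cT$ by growing it outwards from one edge. The group $\bar G$ of automorphisms of $\cT$ over $\Gamma$ that preserve the cyclic orders acts simply transitively on the lifts of each half-edge. It therefore acts freely on the edges, and the stabiliser of a vertex over $v$ is cyclic of order $m_v$.

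The tree $\cT$ is infinite. Otherwise $\bar G$ would fix a vertex and act freely on all other vertices, and $\Gamma$ would be a Brauer tree. It follows that every Green walk of $\cT$ is infinite. Indeed, a closed walk in a tree traverses each of its edges in both directions, so a finite orbit of $\iota\rho$ would be stable under both $\iota$ and $\rho$.

The quiver $Q_\cT$ of $\cT$ is a Galois covering of $Q$ with group $\bar G$. It consists of one oriented cycle for each vertex of $\cT$, and these cycles form a basis of $H_1(Q_\cT;\ZZ)$. Let $\tQ$ be the infinite cyclic covering of $Q_\cT$ defined by sending every cycle to $1$, and let $\zeta$ be the corresponding deck transformation. This homomorphism is $\bar G$-invariant, so $\tQ\to Q$ is a Galois covering whose group is a central extension
\[
1\to\langle\zeta\rangle\to G\to\bar G\to1 .
\]
We write $Z(w)$ for the centraliser of $w\in G$.

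Give each arrow at a vertex over $v$ the weight $1/d_v$. Every cycle above has weight $1$, so the weights are the increments of a height function on the vertices of $\tQ$. Each $w\in G$ raises the height by a constant $\deg w\in\mathbb Q$, and $\deg\zeta=1$. Choose signs $\varepsilon(u)=\pm1$ on the vertices of $\cT$ that differ on adjacent vertices, and define a character $\lambda\colon G\to\{\pm1\}$ by $\varepsilon(gu)=\lambda(g)\varepsilon(u)$.

Two families of elements of $G$ will be important. Let $u$ be a vertex of $\cT$ over $v$. The preimage in $\tQ$ of its cycle is a doubly infinite path $L_u$, which we call a \emph{line}. The stabiliser of $u$ in $G$ is generated by the element $c_u$ that moves $L_u$ forwards by $\val(v)$ arrows. We have $c_u^{m_v}=\zeta$ and $\lambda(c_u)=1$.

Next let $b$ be a Green walk of $\cT$ over a Green walk of $\Gamma$ of length $\ell$. The arrows $\alpha_h$ with $h\in b$ form a doubly infinite path in $Q_\cT$ with no repeated arrow, so $\langle\zeta\rangle$ permutes its lifts to $\tQ$ simply transitively. The stabiliser of one lift is generated by the element $f_b$ that moves it forwards by $\ell$ arrows. Since $\zeta$ is central, $f_b$ does not depend on the lift. The stabiliser of $b$ is $\langle\zeta,f_b\rangle\cong\ZZ^2$, and $\lambda(f_b)=(-1)^\ell$.

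\begin{lem}\label{Group}
Let $r,s\geq1$ and $j\in\ZZ$.
\begin{enumerate}[label=(\alph*)]
\item If $u$ lies over $v$ and $m_v\nmid s$, then $w=c_u^s$ determines $u$ and $s$, and $Z(w)=\langle c_u\rangle$.
\item The element $w=\zeta^jf_b^r$ fixes no vertex of $\cT$. It determines $b$, $r$ and $j$, and $Z(w)=\langle\zeta,f_b\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $gc_ug^{-1}=c_{gu}$ and $gf_bg^{-1}=f_{gb}$, so it is enough to show that $w$ determines $u$ or $b$. In (a), the image of $w$ in $\bar G$ is non-trivial and so fixes no edge. Hence $u$ is its only fixed vertex.

In (b), the image of $w$ has infinite order because it shifts the infinite walk $b$. Vertex stabilisers in $\bar G$ are finite, so $w$ translates an axis in $\cT$. Since $w$ moves $b$ forwards, $b$ runs from the repelling end of this axis to the attracting end. It must therefore traverse every edge of the axis in the forward direction. An oriented edge lies on only one Green walk, so $w$ determines $b$.
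\end{proof}

We call the elements $c_u^s$ with $s\geq1$, and $\zeta^jf_b^r$ with $r\geq1$ and $j\geq0$, \emph{essential}. By Lemma~\ref{Group}, their conjugacy classes are indexed without repetition by the integers $j\geq1$ (for $\zeta^j$), the pairs $(v,s)$ with $m_v\nmid s$, and the triples consisting of a Green walk of $\Gamma$ and integers $r\geq1$, $j\geq0$.

\subsection{Change of rings}\label{Change}
Let $\Lambda$ be the $\ZZ$-linear path category of $\tQ$ modulo the lifts of the monomial relations in \eqref{Rel}. It has a basis consisting of the trivial paths and the finite subpaths of lines of positive length. Each vertex $x$ of $\tQ$ lies on exactly two lines $L_u$ and $L_{u'}$, where $u$ and $u'$ are adjacent. Let $\gamma$ and $\gamma'$ be their subpaths from $x$ to $\zeta x$, and put
\[
z_x=\varepsilon(u)\gamma+\varepsilon(u')\gamma'\in\Lambda(x,\zeta x).
\]
From the basis we see that $z$ is a natural transformation from the identity to $\zeta$, that composition with $z$ on either side is injective, and that $g(z_x)=\lambda(g)z_{gx}$.

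Let $I$ be the ideal generated by $z$. Then $B=\Lambda/I$ is defined by the lifts of all the relations \eqref{Rel}. It is the linearisation of a pointed category, so its morphism groups are free. The bimodule $I$ is projective on each side, and its $q$-th tensor power is $I^q\cong\Lambda(-,\zeta^{-q}-)$.

For $w\in G$ and a $\Lambda$-bimodule $M$, let $C(\Lambda,M;w)$ be the Hochschild complex with coefficients in $M(-,w-)$. Explicitly,
\[
C_n(\Lambda,M;w)=\bigoplus_{x_0,\ldots,x_n}\Lambda(x_0,x_1)\otimes\cdots\otimes\Lambda(x_{n-1},x_n)\otimes M(x_n,wx_0).
\]
The $i$-th face omits $x_i$. In particular, the zeroth face sends $(a_1,\ldots,a_n,m)$ to $(a_2,\ldots,a_n,m\cdot w(a_1))$. Denote the homology by $\HH(\Lambda,M;w)$, use the same notation for $B$, and put
\[
P_q(w)=\HH(\Lambda,I^q;w)\qquad\text{and}\qquad H(w)=\HH(B,B;w).
\]
These are graded $Z(w)$-modules, and multiplication by $z^q$ gives
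\begin{equation}\label{Shift}
P_q(w)\cong P_0(w\zeta^{-q})\otimes\lambda^q .
\end{equation}
The next two lemmas compute $H$ from $P$. They use only the properties of $z$ just listed and the freeness of the morphism groups.

\begin{lem}\label{Period}
If the inclusion $I\subset\Lambda$ induces an isomorphism $P_1(w)\to P_0(w)$, then $H_n(w)\cong H_{n-2}(w\zeta^{-1})\otimes\lambda$ for all $n$.
\end{lem}
\begin{proof}
The homology of $B\otimes^L_\Lambda B$ is $B$ in degree $0$ and $I/I^2$ in degree $1$. So there is a triangle of $G$-equivariant $B$-bimodules
\[
\Sigma(I/I^2)\to B\otimes_\Lambda^LB\to B .
\]
Apply $\HH(B,-;w)$. The middle term gives $\HH(\Lambda,B;w)$, which vanishes by hypothesis. Finally, $I/I^2\cong B(-,\zeta^{-1}-)\otimes\lambda$.
\end{proof}

\begin{lem}\label{Base}
Suppose that $P_q(w)=0$ for all $q\geq2$ and that $1-w$ acts injectively on $P_1(w)$, with cokernel $\bar P$. Then there is an exact sequence of $Z(w)$-modules
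\[
\cdots\to\bar P_n\to P_0(w)_n\to H_n(w)\to\bar P_{n-1}\to\cdots
\]
in which the first map is induced by $I\subset\Lambda$.
\end{lem}
\begin{proof}
Let $R$ be the dg category with $\Lambda$ in degree $0$, with $I$ in degree $1$, and with the inclusion as differential. The projection $R\to B$ is a $G$-equivariant quasi-isomorphism, so $C(R,R;w)$ computes $H(w)$. Filter this complex by the number $q$ of entries of degree $1$. The bottom step is $C(\Lambda,\Lambda;w)$.

For $q\geq1$, the $q$-th graded piece has a subcomplex $U_q$ spanned by the tensors whose last entry has degree $1$. Let $U'_q$ be the quotient. The strings of entries of degree $0$ are bar constructions over $\Lambda$. Hence $U_q$ is the Hochschild complex with coefficients in the $q$-th derived tensor power of $I$, shifted by $2q-1$. Likewise $U'_q$ is that of the derived tensor product of this power with $\Lambda$, shifted by $2q$. Both compute $P_q(w)$, so the pieces with $q\geq2$ are acyclic.

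We claim that for $q=1$ the connecting map
\[
P_1(w)_n=H_{n+2}(U'_1)\longrightarrow H_{n+1}(U_1)=P_1(w)_n
\]
is $\pm(1-w)$. The extension of $U_1'$ by $U_1$ is defined with $I$ replaced by any bimodule $M$ carrying a compatible action of $w$, and it is exact in $M$. Up to a sign in each degree, the connecting map is therefore an endomorphism of the homological $\delta$-functor $\HH(\Lambda,-;w)$ on such bimodules. This $\delta$-functor is universal, since every such $M$ is a quotient of one that is projective as a bimodule. So it suffices to take $n=0$. There the class of $m\in M(x,wx)$ is represented in $U_1'$ by $(m,1)$, whose two faces are $w(m)$ and $m$. This proves the claim.

The piece with $q=1$ thus has homology $\bar P_n$ in degree $n+1$, and the exact sequence is that of the first two steps of the filtration.
\end{proof}

\subsection{The twisted homology groups}
We first treat the category $\Lambda$.

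\begin{lem}\label{Order}
The module $P_0(w)$ is zero except in the following cases.
\begin{enumerate}[label=(\alph*)]
\item $P_0(1)$ lies in degree $0$ and has the vertices of $\tQ$ as a basis.
\item If $w=c_u^s$ with $s\geq1$, then $P_0(w)$ lies in degree $0$ and has a basis element $[u']$ for each vertex $u'$ of $\cT$ fixed by $w$. It is represented by any subpath of $L_{u'}$ from a vertex $x$ to $wx$.
\item If $w=f_b^r$ with $r\geq1$, then $P_0(w)$ lies in degree $r\ell-1$ and is induced from the character $f_b\mapsto(-1)^{\ell(r-1)}$ of $\langle f_b\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Arrows raise the height, which gives (a). Let $w\neq1$. The entries of a basis tensor of $C(\Lambda,\Lambda;w)$ and their translates by powers of $w$ concatenate to a doubly infinite path $\pi$ in $\tQ$, which $w$ moves forwards by some number $N\geq1$ of arrows. The complex is the direct sum of the subcomplexes belonging to these paths.

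Fix $\pi$ and number its vertices consecutively by $\ZZ$. Call a residue class modulo $N$ a \emph{corner} if the two arrows of $\pi$ at its vertices have product zero in $\Lambda$. Let $S$ be the ordered simplicial complex on $\ZZ$ whose simplices are the sets of diameter at most $N$. Let $S'$ be the subcomplex of simplices that miss at least one corner. A basis tensor belonging to $\pi$ is a sequence $i_0\leq\cdots\leq i_n\leq i_0+N$ that meets every corner. So the summand of $\pi$ computes $H_*(S,S')$.

Reduction modulo $N$ maps $S$ onto the simplex with vertex set $\ZZ/N$. The preimage of each closed face is contractible, since its part in any finite interval can be collapsed by repeatedly removing the largest vertex. Hence $H_*(S,S')$ is the homology of this simplex relative to the union of the facets opposite the corners. This is $\ZZ$ in degree $0$ if there are no corners, $\ZZ$ in degree $N-1$ if every class is a corner, and zero otherwise.

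A path with no corners is a line, and a path with only corners is a lift of a Green walk. The cases (b) and (c) now follow from Lemma~\ref{Group}. In (c) we have $N=r\ell$, and $f_b$ rotates the vertices of the simplex by $\ell$ steps. The sign of this permutation is $(-1)^{\ell(r\ell-1)}=(-1)^{\ell(r-1)}$.
\end{proof}

\begin{prop}\label{Homology}
If $w\neq1$ is not essential, then $H(w)=0$. If $w$ is essential, then $H(w)$ lies in a single degree $d(w)$, and is as follows.
\begin{enumerate}[label=(\alph*)]
\item For $w=c_u^s$ with $m_v\nmid s$, it is the trivial module $\ZZ$, and $d(w)=2\lfloor s/m_v\rfloor$.
\item For $w=\zeta^j$, it is the character $\lambda^{j-1}$, and $d(w)=2j-2$.
\item For $w=f_b^r$, it is the module of Lemma~\ref{Order}(c), and $d(w)=r\ell-1$.
\item For $w=\zeta^jf_b^r$ with $j\geq1$, it is the character $\chi$ with
\[
\chi(\zeta)=(-1)^{\ell r}\qquad\text{and}\qquad\chi(f_b)=(-1)^{\ell(r+j-1)},
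\]
and $d(w)=r\ell+2j-2$.
\end{enumerate}
\end{prop}
\begin{proof}
We read off the groups $P_q(w)$ from \eqref{Shift} and Lemmas~\ref{Group} and~\ref{Order}. If $w\neq1$ is not essential, they all vanish, and so does $H(w)$ by Lemma~\ref{Base}. If $w=c_u^s$ with $s<m_v$, or $w=f_b^r$, then they vanish for $q\geq1$, and $H(w)=P_0(w)$.

Let $w=\zeta$. Lemma~\ref{Base} applies, and $\bar P$ has the classes of the $z_x$ as a basis, one for each edge of $\cT$. The map $\bar P\to P_0(\zeta)$ sends the edge joining $u$ and $u'$ to $\pm([u]-[u'])$. It is thus the boundary map of the tree $\cT$, and $H(\zeta)$ is the trivial module $\ZZ$ in degree $0$.

Let $w=\zeta f_b^r$. Only $P_1(w)$ is non-zero. It lies in degree $r\ell-1$ and is free of rank one over $\ZZ[\zeta^{\pm1}]$. On it, $f_b$ acts as $(-1)^{\ell r}$, and so $w$ acts as $(-1)^{\ell r}\zeta$. Lemma~\ref{Base} gives (d) for $j=1$.

All remaining cases follow by induction from Lemma~\ref{Period}. For $w=c_u^s$ with $s>m_v$, the map $P_1(w)\to P_0(w)$ is the isomorphism $[u']\mapsto\varepsilon(u')[u']$. For $w=\zeta^jf_b^r$ with $j\geq2$, both groups are zero.
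\end{proof}

\section{The $K$-Groups}\label{Kgroups}
Until Subsection~\ref{TreeSec} we keep the assumptions and notation of Section~\ref{Cover}.

\subsection{The cyclic bar construction}\label{Bar}
Let $\mathcal C$ be the path category of $Q$ modulo the relations $\gamma_h=\gamma_{\iota h}$. Call a morphism \emph{null} if some path representing it contains one of the monomial relations in \eqref{Rel}. Collapsing the null morphisms to base points gives a finite pointed category $\Pi$ with $k[\Pi]=A$. The lifts of its non-zero morphisms form a basis of $B$.

Let $X$ be the cyclic bar construction of $\Pi$. A simplex other than the base point gives a closed path in $Q$. This lifts to a path from some $x$ to $wx$, and the conjugacy class of $w$ is well defined. We obtain a $\TT$-equivariant decomposition
\[
X=\bigvee_{[w]}X_w
\]
over the conjugacy classes of $G$, and $\Delta$ maps $X_w$ to $X_{w^p}$. Each $X_w$ is a finite $\TT$-complex, because $\deg w$ bounds the number of non-identity entries of a simplex. The summand $X_1$ involves only identities and accounts for $\THH(A/J)$.

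Let $Z$ be a group with a central element $w$ of infinite order. The extension of $Z/\langle w\rangle$ by $\langle w\rangle$ is classified by a map $B(Z/\langle w\rangle)\to B\TT$ with fibre $BZ$. For a $Z/\langle w\rangle$-module $M$, let $\Phi_Z(M)\in D(\ZZ)^{B\TT}$ be its left Kan extension along this map. This is the chain complex of $BZ$ with coefficients in $M$, together with a circle action. The functor $\Phi_Z$ takes short exact sequences to cofibre sequences. By transitivity of Kan extensions, $\Phi_Z(\mathrm{Ind}_{Z'}^ZM)\simeq\Phi_{Z'}(M)$ whenever $w\in Z'\leq Z$. If $Z$ is cyclic and $w$ is the $s$-th power of a generator, then $\Phi_Z$ is induction from $C_s$ to $\TT$.

\begin{prop}\label{Thom}
Let $\deg w>0$, and suppose that $H(w)$ is concentrated in degree $d$. Then $w$ acts trivially on $H_d(w)$, and
\[
\ZZ\otimes X_w\simeq\Sigma^d\Phi_{Z(w)}(H_d(w))\qquad\text{in }D(\ZZ)^{B\TT}.
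\]
\end{prop}
\begin{proof}
Let $\mathcal G$ be the groupoid on the vertices of $Q$ whose morphisms are the $G$-orbits of ordered pairs of vertices of $\tQ$. It is equivalent to $G$, and lifting paths defines a functor $\mathcal C\to\mathcal G$. Let $E$ be the component of the cyclic nerve of $\mathcal G$ that belongs to $[w]$. Then $E\simeq BZ(w)$, and the $\TT$-orbit of a point represents $w$. Hence $E_{h\TT}\simeq B(Z(w)/\langle w\rangle)$, with the map to $B\TT$ described above (\cite{Bur}, \cite[Sections 7.3 and 7.4]{Lod}). The universal cover of $E$ is the contractible simplicial set of all tuples $(x_0,\ldots,x_n)$ of vertices of $\tQ$. Such a tuple maps to the cycle $x_0\to\cdots\to x_n\to wx_0$, and $Z(w)$ acts by deck transformations.

Let $N$ be the preimage of $E$ in the cyclic nerve of $\mathcal C$, and let $D\subset N$ be the cyclic subset of tuples with a null entry. Then $X_w=N/D$. Taking the relative chains of the homotopy fibres of $(N_{h\TT},D_{h\TT})\to E_{h\TT}$ gives a functor $\mathcal F\colon E_{h\TT}\to D(\ZZ)$, whose left Kan extension to $B\TT$ is $\ZZ\otimes X_w$.

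These homotopy fibres are obtained by pulling $(N,D)$ back to the universal cover of $E$. The relative chain complex of this pullback is exactly $C(B,B;w)$, with its action of $Z(w)$. So $\mathcal F$ takes values in complexes with homology only in degree $d$. These form an ordinary category, and $\mathcal F$ is therefore the $d$-fold shift of the local system $H_d(w)$.
\end{proof}

\subsection{Graphs that are not Brauer trees}
We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Propositions~\ref{Homology} and~\ref{Thom}, $X_w$ is acyclic unless $w$ is essential or $w=1$. We group the essential classes as follows. For a rational number $\delta>0$, let $Y_\delta$ be the wedge of the $X_w$ over the classes of the elements $w=c_u^s$ of degree $\delta$. These all have $d(w)=2\lceil\delta\rceil-2$. For each Green walk of $\Gamma$, let $Y_{r,j}$ be the summand of the class of $\zeta^jf_b^r$.

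The maps $\delta\mapsto p\delta$ and $(r,j)\mapsto(pr,pj)$ arrange these spaces into sequences. By Lemma~\ref{Group}, an essential class whose $p$-th power belongs to one of the spaces belongs to the preceding space. So each $\Delta$ is a homology isomorphism, and the first space of each sequence has acyclic $C_p$-fixed points. The descriptions below show that each space has mod $p$ homology only in degrees $d$, $d+1$ and $d+2$, where $d=d(w)$.

Only finitely many of the spaces have $d$ below a given bound. Their sum in $\THH(A,J)$ is therefore also a product, and this is preserved by homotopy orbits, homotopy fixed points and Tate constructions. By (T1), (T4) and Lemma~\ref{Chain}, the group $K_n(A,J)$ is the direct sum of the groups $\TC_n^-[Y]$, where $Y$ runs over the last space with $d<n$ in each sequence. Let $n=2i-1$ or $n=2i$. The spaces selected are
\[
\begin{array}{ll}
Y_\delta&\text{with }i/p<\delta\leq i,\\
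Y_{r,0}&\text{with }r\in S(\lfloor n/\ell\rfloor),\\
Y_{r,j}&\text{with }j\geq1\text{ and }(n+1)/p<r\ell+2j\leq n+1 .
\end{array}
\]
We evaluate them using Lemma~\ref{Orbits} with $a=n-d\geq1$.

\emph{Case 1: $Y_\delta$ with $\delta\notin\ZZ$.} Its chains are the sum of the $\Sigma^dO(s)$ over the vertices $v$ for which $s=\delta m_v$ is an integer, and $d$ is even. Altogether these spaces contribute nothing for $n=2i$, and for $n=2i-1$ they contribute $\bigoplus_vR_i(m_v)$, where
\begin{equation}\label{Rdef}
R_i(m)=\bigoplus_{s\in S(im),\ m\nmid s}W/ps .
\end{equation}

\emph{Case 2: $Y_j$ with $j\in S(i)$.} Its chains are $\Sigma^{2j-2}\Phi_G(\lambda^{j-1})$, taken with respect to $w=\zeta^j$. Tensor the augmented chain complex of $\cT$ with $\lambda^{j-1}$. The stabilisers of edges and vertices are $\langle\zeta\rangle$ and the groups $\langle c_u\rangle$, on which $\lambda$ is trivial. This gives a cofibre sequence
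\[
\bigoplus_{\Gamma_1}O(j)\longrightarrow\bigoplus_{v\in\Gamma_0}O(jm_v)\longrightarrow\Phi_G(\lambda^{j-1}).
\]
The twisted module of vertices has the permutation basis $\varepsilon(u)^{j-1}[u]$. In terms of this basis, the boundary of an edge has coefficients $1$ and $(-1)^j$, up to a common sign. Each of its two terms comes from a map $BC_j\to BC_{jm_v}$ over $B\TT$. Such a map is homotopic to the standard one, since $H^1(C_j;\ZZ)=0$. So on the summand of an edge from $v$ to $v'$, the first map is, up to sign, the projection to $O(jm_v)$ plus $(-1)^j$ times the projection to $O(jm_{v'})$.

It follows that $\TC^-_{2i}[Y_j]$ and $\TC^-_{2i-1}[Y_j]$ are the kernel and cokernel of
\begin{equation}\label{jpart}
\bigoplus_{\Gamma_1}W/pj\longrightarrow\bigoplus_{v\in\Gamma_0}W/pjm_v,\qquad x\longmapsto(m_vx)_v+(-1)^j(m_{v'}x)_{v'} .
\end{equation}
By the discussion following \eqref{Witt}, $\partial_i$ is the direct sum of the maps \eqref{jpart} for $j\in S(i)$ and the zero map into $\bigoplus_vR_i(m_v)$. Cases 1 and 2 together therefore give $\ker\partial_i$ and $\coker\partial_i$.

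\emph{Case 3: $Y_{r,0}$.} Its chains are $\Sigma^{r\ell-1}O^-(r)$ if $\ell$ is odd and $r$ is even, and $\Sigma^{r\ell-1}O(r)$ otherwise. If $n\not\equiv\ell$ modulo $2$, the contribution is zero. If $n\equiv\ell$, it is $W/2$ in the first case and $W/pr$ in the second. By \eqref{Witt} and \eqref{WittQuot}, the sum over $r$ is $F_n'(\ell)$.

\emph{Case 4: $Y_{r,j}$ with $j\geq1$.} Put $g=\gcd(r,j)$ and choose a basis $y,y'$ of $Z(w)\cong\ZZ^2$ with $w=y^g$. If $\chi(y)=-1$, we may replace $y'$ by $yy'$ if necessary and assume that $\chi(y')=1$. Now $\Phi_{Z(w)}(\chi)$ is the tensor product of $\Phi_{\langle y\rangle}(\chi)$ with the chains of a circle with monodromy $\chi(y')$ and trivial $\TT$-action.

If $\chi$ is trivial, this is $O(g)\oplus\Sigma O(g)$, which contributes $W/pg$ for either parity of $n$. Otherwise it is $O(g)/2$ or $O^-(g)\oplus\Sigma O^-(g)$, and both contribute $W/2$. By Proposition~\ref{Homology}(d), $\chi$ is trivial exactly when $\ell$ is even, or $r$ is even and $j$ is odd. So the contribution is $W/\theta_\ell(r,j)$, and Cases 3 and 4 together give $F_n(\ell)$ for each Green walk.
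\end{proof}

We next make the first summand explicit. Let $\beta=|\Gamma_1|-|\Gamma_0|+1$. Put $\eta_j=pj$ if $j$ is odd or $\Gamma$ is bipartite, and $\eta_j=2$ otherwise. Let $M_j$ be the $W$-module with generators $y$ and $y_v$ for $v\in\Gamma_0$, and relations $m_vy_v=y$ and $\eta_jy=0$.

\begin{lem}\label{Explicit}
With $R_i(m)$ as in \eqref{Rdef},
\[
\coker\partial_i\cong\bigoplus_{j\in S(i)}M_j\oplus\bigoplus_{v\in\Gamma_0}R_i(m_v).
\]
If $\beta=0$ then $\ker\partial_i=0$, and otherwise
\[
\ker\partial_i\cong\WW_i^{\,\beta-1}\oplus\bigoplus_{j\in S(i)}W/\eta_j .
\]
\end{lem}
\begin{proof}
Consider the map $\ZZ^{\Gamma_1}\to\ZZ^{\Gamma_0}$ that sends an edge from $v$ to $v'$ to $v+(-1)^jv'$. Since $\Gamma$ is connected, its cokernel is $\ZZ$ if $j$ is odd or $\Gamma$ is bipartite, and is $\ZZ/2$ otherwise. Every vertex maps to a generator. The map \eqref{jpart} is obtained by tensoring this map with $W/pj$ and composing with the injections $W/pj\to W/pjm_v$. This gives the presentation of the cokernel, and the Smith normal form gives the kernel.
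\end{proof}

\begin{exam}
Let $\Gamma$ have two vertices of multiplicity one, joined by two edges. Then $A$ is the trivial extension of the Kronecker algebra. For $k$ algebraically closed and $p$ odd, it is the basic algebra of each non-simple block of the restricted enveloping algebra of $\mathfrak{sl}_2$. There are two Green walks, both of length $2$. Grouping the pairs $(r,j)$ by their ratio gives
\[
K_{2i-1}(A,J)\cong\WW_i\oplus\bigoplus_{a=2}^i\WW_{\lfloor i/a\rfloor}^{\,2\phi(a)},\qquad K_{2i}(A,J)\cong K_{2i-1}(A,J)\oplus\WW_i^{\,2},
\]
where $\phi$ is Euler's function.
\end{exam}

\begin{exam}
Let $p=2$ and $i=\lceil n/2\rceil$. Counting lattice points shows that $F_n(1)$ and $F_n(3)$ are $k$-vector spaces of dimensions $i(i+1)/2+\lfloor i^2/4\rfloor$ and $\lfloor i^2/4\rfloor$. A loop has two Green walks of length $1$ and a triangle has two of length $3$. With all multiplicities equal to one, $\ker\partial_i$ and $\coker\partial_i$ have dimension $\lceil i/2\rceil$ for both graphs. So $K_n(A,J)$ has dimension $3i(i+1)/2$ for the loop and $i(i+1)/2$ for the triangle.

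The first algebra is the group algebra of the Klein four group. For $k\supseteq\FF_4$, the second is derived equivalent to the principal block of $k[\mathrm{SL}_2(\FF_4)]$. Both values agree with \cite[Theorems 1 and 2]{Mos}, where they are found by assembly methods.
\end{exam}

\subsection{Brauer tree algebras}\label{TreeSec}
For a Brauer tree, $\cT$ is finite and Lemma~\ref{Group}(b) fails. We use a simpler covering instead.

\begin{proof}[Proof of Theorem~\ref{Tree}]
By (T1) and (T2), $K_n(A,J)=\TC_n(A)$ for $n\geq1$, and this is a derived invariant (\cite{BM}). By \cite[Theorem 4.2]{Ric}, whose tilting complex is defined over any field, we may assume that $A$ is the path algebra of an oriented cycle with $e$ vertices modulo the paths of length $N$.

Let $\Lambda$ now be the $\ZZ$-linear path category of the line with vertex set $\ZZ$. Let $\zeta$ be translation by $N$, and let $z_x$ be the path from $x$ to $x+N$. Subsection~\ref{Change} applies with $\lambda=1$. As in Lemma~\ref{Order}, $P_0$ lies in degree $0$. It is free on the vertices for the trivial translation, is $\ZZ$ for a positive translation, and is zero for a negative one.

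Let $w$ be translation by $a>0$ and put $d=2\lceil a/N\rceil-2$. We apply Lemma~\ref{Base} if $a\leq N$ and Lemma~\ref{Period} if $a>N$. If $N\nmid a$, then $H(w)$ is $\ZZ$ in degree $d$. If $N\mid a$, then it is the kernel of the augmentation $\ZZ[\ZZ/N]\to\ZZ$, in degree $d+1$.

The line covers the cycle with group $e\ZZ$, and Subsection~\ref{Bar} applies to this covering, with $\mathcal C$ the free path category. Write $a=es$. Since $e$ and $N$ are coprime, Proposition~\ref{Thom} shows that $\ZZ\otimes X_w$ is $\Sigma^dO(s)$ if $N\nmid s$, and is the cofibre of the projection $\Sigma^dO(s/N)\to\Sigma^dO(s)$ if $N\mid s$.

For $n=2i-1$ or $n=2i$, Lemma~\ref{Chain} selects the integers $s\in S(\lfloor iN/e\rfloor)$. By Lemma~\ref{Orbits} they contribute nothing in degree $2i$. In degree $2i-1$ they contribute $W/ps$ if $N\nmid s$ and $W/N$ if $N\mid s$. The theorem follows from \eqref{WittQuot}.
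\end{proof}

\subsection{Recovering the derived equivalence class}
It remains to read the data of the graph from the formulas.

\begin{proof}[Proof of Theorem~\ref{Complete}]
By Theorems~\ref{Main} and~\ref{Tree} and Lemma~\ref{Explicit}, (b) implies (a). By \cite[Theorem A]{OZ}, condition (b) characterises derived equivalence over $\bar k$ for graphs with at least two edges. So we must recover the data in (b) from the $K$-groups.

The number of edges is the rank of $K_0(A)$. For $n\geq1$ the group $K_n(k)$ has odd order (\cite{Qui}), so $K_n(A,J)$ is the $2$-primary part of $K_n(A)$. By our formulas, it is the sum of $[k:\FF_2]$ copies of the corresponding group over $\FF_2$. We may therefore assume that $k=\FF_2$ and $W=\ZZ_2$. We use cancellation for finite abelian groups throughout.

The group $F_n(\ell)$ is non-zero for $n>\ell$. So $\Gamma$ is a Brauer tree if and only if all $K_{2i}(A,J)$ vanish. In that case $K_1(A,J)$ has length $m$, and $e$ and $m$ determine the data. Assume from now on that $\Gamma$ is not a Brauer tree.

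\emph{Step 1: the Green walks.} Let $n_\ell$ be the number of Green walks of length $\ell$. Put $\nu=0$ if $\Gamma$ is bipartite and $\nu=1$ otherwise. By Lemma~\ref{Explicit},
\[
\ker\partial_i\cong\WW_i^{\,\beta-\nu}\oplus(\ZZ/2)^{\nu\lceil i/2\rceil}.
\]
Let $t_h(i)$ be the number of pairs $r\geq1$, $j\geq0$ with $rh+j\leq i$. The length of $W/2\gcd(r,j)$ is the number of integral points among $(r,j),(r/2,j/2),\ldots$. It follows that both $F_{2i}(2h)$ and $2F_{4i}(2h)$ have length $t_h(i)$. Similarly $2\WW_{2i}$ has length $i$. For odd $\ell$, the group $F_n(\ell)$ is killed by $2$. Hence
\[
a(i):=\len\bigl(2K_{4i}(A,J)\bigr)=(\beta-\nu)i+\sum_hn_{2h}t_h(i).
\]
With $a(0)=0$, we have $a(i)-2a(i-1)+a(i-2)=\sum_{h\mid i}n_{2h}$ for $i\geq2$. Large primes $i$ give $n_2$. Induction then gives every $n_{2h}$, and $a(1)$ gives $\beta-\nu$. Furthermore,
\[
\len K_{2i}(A,J)-a(i)=\nu\lceil i/2\rceil+\sum_{\ell\text{ odd}}n_\ell\len F_{2i}(\ell).
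\]
This vanishes for all $i$ exactly when $\Gamma$ is bipartite, so we know $\nu$ and $\beta$. For odd $\ell$, the group $F_{2i}(\ell)$ is zero if $2i<\ell+1$ and has length one if $2i=\ell+1$. So the remaining $n_\ell$ are determined by induction. We now know $|\Gamma_0|$ and, by cancellation, every group $\coker\partial_i$.

\emph{Step 2: multiplicities that are not powers of two.} Suppose that two graphs have the same groups $\coker\partial_i$, and that $\mu$ is the largest integer, not a power of two, that occurs as a multiplicity a different number of times in each. Let $q$ be large and put $i=\lceil2^q/\mu\rceil$. We use Lemma~\ref{Explicit} to see how the number of cyclic summands of order greater than $2^q$ changes from $\coker\partial_{i-1}$ to $\coker\partial_i$.

The sets $S(i-1)$ and $S(i)$ differ at most in $i$ and $i/2$. Since $0<i\mu-2^q<\mu$, the $2$-adic valuation of $i$ is bounded independently of $q$. As $M_j$ is killed by $2j\prod_vm_v$, the modules $M_j$ do not contribute to the change. If $m$ is a power of two then $R_i(m)$ is killed by $m$, and if $m<\mu$ then $im<2^q$. So such multiplicities do not contribute either. The other multiplicities $m>\mu$ contribute equally for both graphs. Finally, each vertex of multiplicity $\mu$ contributes exactly one new summand, indexed by $s=2^q$. This is a contradiction.

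\emph{Step 3: the remaining multiplicities.} Let $\Gamma_0'$ be the set of vertices whose multiplicity is a power of two, including $1$. By Step 2, the group $\coker\partial_1$ determines
\[
M_1\oplus\bigoplus_{v\in\Gamma_0'}R_1(m_v).
\]
Let $2^c$ be the largest power of two dividing any multiplicity, and suppose that it divides $m_{v_0}$. The generators $y_{v_0}$ and $y_v-(m_{v_0}/m_v)y_{v_0}$ show that
\[
M_1\cong\ZZ/2^{c+1}\oplus\bigoplus_{v\neq v_0}W/m_v .
\]
So the known group has exponent $2^{c+1}$, which determines $c$. Replace its summand $\ZZ/2^{c+1}$ by $\ZZ/2^c$, and cancel the groups $W/m_v$ with $v\notin\Gamma_0'$, which are known by Step 2. We obtain
\[
\bigoplus_{v\in\Gamma_0'}\bigl(\ZZ/m_v\oplus R_1(m_v)\bigr).
\]
The summand of $v$ has exponent exactly $m_v$. Descending induction now gives the number of vertices of each multiplicity $2,4,8,\ldots$. Since $|\Gamma_0|$ is known, so is the number of vertices of multiplicity one.
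\end{proof}

\begin{rem}
Some restriction on the field is needed for (a) to imply (b). If $p$ is odd and $-1$ is a square in $k$, then $k[x,y]/(x^2,y^2)\cong k[x,y]/(xy,x^2-y^2)$. The first algebra belongs to a loop, and the second to a single edge whose two vertices have multiplicity two.
\end{rem}

\end{document}
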